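\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{geo}{Geometric Arveson-Douglas Conjecture}
\numberwithin{equation}{section}

\newcommand{\bn}{\mathbb{B}_n}
\newcommand{\bk}{\mathbb{B}_k}
\newcommand{\cn}{\mathbb{C}^n}
\newcommand{\pbn}{\partial\mathbb{B}_n}
\newcommand{\clb}{\overline{\mathbb{B}_n}}
\newcommand{\ber}{L_a^2(\mathbb{B}_n)}
\newcommand{\toe}{\mathcal{T}(L^\infty)}
\newcommand{\db}{\bar\partial}
\newcommand{\tM}{\tilde{M}}

\begin{document}
\title{Geometric Arveson-Douglas Conjecture and Singular Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Douglas and Wang proved that the Bergman functions vanishing on an analytic set form an essentially normal module, provided the set is smooth along the unit sphere and transversal to it. We give a short proof of this theorem. It consists of solving one $\db$-equation with a weight that is singular along the set, and of the Schwarz lemma on slices. The same weight shows that the projection onto the module lies in the Toeplitz algebra, and it recovers the extension theorem and the theorem on radical ideals of Douglas and Wang. It also gives $p$-essential normality of the quotient in the range $p>d$ obtained by Wang and Xia, where $d$ is the dimension of the set.
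\end{abstract}

\section{Introduction}

Multiplication by polynomials makes the Bergman space $\ber$ of the unit ball $\bn\subset\cn$ a Hilbert module over $\mathbb{C}[z_1,\dots,z_n]$. A closed subspace $P$ that is invariant under the coordinate multipliers is a submodule. Compressing the multipliers to $Q=P^\perp$ gives the quotient module. Such a module is essentially normal when each of its coordinate operators commutes with the adjoints of all of them modulo compact operators. It is $p$-essentially normal when these commutators lie in the Schatten class $\mathcal{S}^p$. Arveson \cite{Arv} and Douglas \cite{Dou} predicted this behavior for quotients by homogeneous ideals. For radical ideals in the Bergman space the prediction reads as follows.

\begin{geo}
If $P$ consists of the functions that vanish on a homogeneous variety $M\subset\bn$, then $P^\perp$ is $p$-essentially normal whenever $p>\dim M$.
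\end{geo}

Much of the work on this question concerns varieties, homogeneous or not, that are smooth along the sphere and transversal to it. Engli\v{s} and Eschmeier \cite{EE} treated cones that are smooth off the origin, using generalized Toeplitz operators; Douglas, Tang and Yu \cite{DTY} treated complete intersections, using Dolbeault operators and the extension theory of Beatrous \cite{Bea}; Douglas and Wang \cite{DW} treated all such analytic sets and reached $p>2\dim M$; Wang and Xia \cite{WX} improved this to $p>\dim M$; Y.~Wang \cite{Wang} gave an approach through local decompositions; Ding \cite{Ding} gave one through desingularization. Very recently Bruce and Dor-On \cite{BD} and Ding, Fang and Tang \cite{DFT1} settled the homogeneous conjecture in the Drury-Arveson space. The latter authors \cite{DFT2} then treated all polynomial submodules, including those of the Bergman space, by boundary rescalings and limits in Hilbert schemes. These three papers concern polynomial relations, whereas the sets in \cite{DW} need not be algebraic.

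Our aim is a short proof of the main theorem of \cite{DW}. In section \ref{secweight} we show that essential normality follows from the existence of a suitable singular weight, and in section \ref{secgeo} we write such a weight down. This gives the following.

\begin{thm}[Theorem \ref{main}]\label{intro}
Let $\tM$ be an analytic subset of a neighborhood of $\clb$ such that
\begin{itemize}
\item[(1)] every point of $\tM\cap\pbn$ is a regular point of $\tM$;
\item[(2)] $\tM$ is transversal to $\pbn$.
\end{itemize}
Put $M=\tM\cap\bn$. Then $P=\{f\in\ber: f|_M=0\}$ and $Q=P^\perp$ are essentially normal.
\end{thm}

The idea is as follows. For $f\in P$, the function $\bar z_jf$ vanishes on $M$ and is almost holomorphic near the sphere. We correct it by solving a $\db$-equation, with a weight that forces the correction to vanish on $M$ too. The proof in \cite{DW} first establishes a reverse Carleson inequality on $M$, by comparing an integral operator with its models on tangent spaces, and then appeals to Su\'arez's work \cite{Sua} on the Toeplitz algebra. We need neither step, and we use no extension or division theorem. Our inputs are H\"ormander's estimate and the existence of finitely many defining functions (Cartan's Theorem A).

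The proof of Theorem \ref{intro} is complete at the end of section \ref{secgeo}. The three sections after it are independent of each other and recover the other results of \cite{DW} about these sets, under the same hypotheses. In section \ref{sectoe} we prove:

\begin{thm}[Theorem \ref{toe}]
The projection onto $P$ belongs to the Toeplitz algebra $\toe$. For the natural weighted volume measure $\mu$ on $M$, the restriction map sends $Q$ isomorphically onto the closure of the polynomials in $L^2(\mu)$.
\end{thm}

Section \ref{secp} gives the range of exponents found in \cite{WX}.

\begin{thm}[Theorem \ref{schatten}]
The module $Q$ is $p$-essentially normal for all $p>\dim M$.
\end{thm}

Section \ref{secarv} passes from varieties to ideals.

\begin{thm}[Theorem \ref{radical}]
If $\tM$ is the zero set of a radical polynomial ideal $I$, then $P$ is the closure of $I$.
\end{thm}

These statements are all known, and our contribution is the proofs. The tools are also borrowed. Forcing zeros by a non-integrable weight goes back to Bombieri \cite{Bom}. Singular weights with a controlled loss of curvature are standard in interpolation theory; see Berndtsson and Ortega-Cerd\`a \cite{BO} and, closest to our setting, Forg\'acs and Varolin \cite{FV}. Deducing the compactness of commutators from $\db$-estimates is classical for the whole Bergman space (cf.\ \cite{CD}). Estimates for $\db$ have been applied to the conjecture in other ways, on the variety itself in \cite{DTY} and on the bundles of a resolution in \cite{DFT1}.

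\section{Preliminaries}

We write $v$ for normalized volume measure on a ball, $\|\cdot\|$ for the norm of $L^2(\bn)$, and $\Pi$ for the projection of $L^2(\bn)$ onto $\ber$. Integrals are over $\bn$ unless stated otherwise. A closed subspace of $\ber$ and the projection onto it share a symbol. The notation $A\approx B$ means that $A/B$ lies between two positive constants. Put
$$
\rho(z)=1-|z|^2,\qquad \eta=-\log\rho,\qquad
\omega=i\partial\db\eta=\rho^{-1}\,i\partial\db|z|^2+i\partial\eta\wedge\db\eta .
$$
For a $(0,1)$-form $\alpha$, the number $|\alpha|_\omega^2$ is the least $c$ with $i\bar\alpha\wedge\alpha\le c\,\omega$. The two terms of $\omega$ give
\begin{equation}\label{metric}
|\alpha|_\omega^2\le\rho\,|\alpha|^2,\qquad |\db\eta|_\omega\le1 .
\end{equation}

We use H\"ormander's theorem in the following form, which allows singular weights (\cite{Hor}, \cite{Dem}).

\begin{lem}\label{hormander}
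Let $\Omega=r\bn$ with $0<r<1$, let $\lambda>0$, and let $\varphi\not\equiv-\infty$ be plurisubharmonic on $\Omega$. For every $\db$-closed $(0,1)$-form $\alpha$ that makes the right side below finite, there is a solution of $\db u=\alpha$ with
$$
\int_\Omega|u|^2e^{-\varphi-\lambda\eta}dv\le\lambda^{-1}\int_\Omega|\alpha|_\omega^2e^{-\varphi-\lambda\eta}dv .
$$
\end{lem}

The next lemma reverses the sign of $\lambda$. It is Berndtsson's version \cite{Ber} of the Donnelly-Fefferman estimate \cite{DF}. We include the short argument of Berndtsson and Charpentier \cite{BC}.

\begin{lem}\label{twist}
Let $0<\lambda<1$ and let $\varphi\not\equiv-\infty$ be plurisubharmonic on $\bn$. For every smooth $\db$-closed $(0,1)$-form $\alpha$ that makes the right side below finite, there is a smooth solution of $\db u=\alpha$ with
$$
\int|u|^2e^{\lambda\eta-\varphi}dv\le\frac1{\lambda(1-\sqrt\lambda)^2}\int|\alpha|_\omega^2e^{\lambda\eta-\varphi}dv .
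$$
\end{lem}

\begin{proof}
On $\Omega=r\bn$ the function $\eta$ is bounded, so by Lemma \ref{hormander} there is a solution in $L^2(\Omega,e^{-\varphi})$. Let $u$ be the one of least norm. It is orthogonal to the holomorphic functions in that space. Hence $ue^{\lambda\eta}$ is orthogonal to them in $L^2(\Omega,e^{-\varphi-\lambda\eta})$, and is the least solution there for the datum $e^{\lambda\eta}(\alpha+\lambda u\db\eta)$. Write $\|\cdot\|_*$ for the norm of $L^2(\Omega,e^{\lambda\eta-\varphi})$, with forms measured by $\omega$. Lemma \ref{hormander} and \eqref{metric} give
$$
\|u\|_*\le\lambda^{-1/2}\|\alpha+\lambda u\db\eta\|_*\le\lambda^{-1/2}\|\alpha\|_*+\lambda^{1/2}\|u\|_* .
$$
Absorb the last term and take a weak limit as $r\to1$. The limit is smooth because $\db u$ is smooth.
\end{proof}

We also need two elementary facts, which follow from the Schwarz lemma and Montel's theorem respectively.

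\begin{lem}\label{elem}
\begin{itemize}
\item[(1)] If $F\in L_a^2(\bk)$ and $|s|\le1/2$, then $|F(s)-F(0)|^2\le C|s|^2\int_{\bk}|F|^2dv$.
\item[(2)] If $\phi\in L^\infty(\bn)$ tends to $0$ at $\pbn$, then $f\mapsto\phi f$ is compact from $\ber$ to $L^2(\bn)$.
\end{itemize}
\end{lem}

From now on $P$ is the space of functions in $\ber$ that vanish on a set $M\subset\bn$, and $Q=\ber\ominus P$. Let $Z_j$ be multiplication by $z_j$ on $\ber$, and let $Z_j^P$, $Z_j^Q$ be its compressions to $P$ and $Q$. Put
$$
A_j=PZ_j|_Q,\qquad H_jf=(1-\Pi)(\bar z_jf)\quad(f\in\ber).
$$
Then $[Z_i^*,Z_j]=H_j^*H_i$. Since $QZ_jP=0$, multiplying block matrices gives the familiar identities
\begin{equation}\label{blocks}
[(Z_i^P)^*,Z_j^P]=PH_j^*H_i|_P+A_jA_i^*,\qquad
[(Z_i^Q)^*,Z_j^Q]=QH_j^*H_i|_Q-A_i^*A_j .
\end{equation}

\section{Singular Weights and Essential Normality}\label{secweight}

Let $g_1,\dots,g_n$ be vector-valued holomorphic functions on a neighborhood of $\clb$, none of them identically zero on $\bn$. We consider the weight
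\begin{equation}\label{weight}
W=\prod_{k=1}^n\max\Big(1,\frac{\rho}{|g_k|^2}\Big)^k\ \ge1 .
\end{equation}
Nothing is assumed about the zero sets of the $g_k$ in this section. The first observation is that $W$ can be inserted in the $\db$-estimate at the cost of a constant.

\begin{lem}\label{solve}
Let $0\le a<1$. For every smooth $\db$-closed $(0,1)$-form $\alpha$ that makes the right side below finite, there is a smooth solution of $\db u=\alpha$ with
$$
\int|u|^2W\rho^{-a}dv\le C\int|\alpha|_\omega^2W\rho^{-a}dv .
$$
The constant depends only on $n$, $a$ and a bound for the first derivatives of the $g_k$ on $\bn$.
\end{lem}

\begin{proof}
The function $\tau_k=\log(|g_k|^2/\rho)=\log|g_k|^2+\eta$ is plurisubharmonic. Where $g_k\ne0$, \eqref{metric} gives
\begin{equation}\label{grad}
|\db\tau_k|_\omega\le C\sqrt\rho\,/|g_k|+1=Ce^{-\tau_k/2}+1 .
\end{equation}
Fix a smooth nondecreasing function $\chi$ with $\chi(t)=t$ for $t\le0$ and $\chi$ constant for $t\ge1$. For $\epsilon>0$ put $\psi_k=\epsilon^{-1}\chi(\epsilon\tau_k)$. Near the zeros of $g_k$ we have $\psi_k=\tau_k$. Elsewhere
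$$
i\partial\db\psi_k=\chi'(\epsilon\tau_k)\,i\partial\db\tau_k+\epsilon\chi''(\epsilon\tau_k)\,i\partial\tau_k\wedge\db\tau_k\ge-C\epsilon\,\omega ,
$$
because $\chi''(\epsilon\tau_k)$ vanishes unless $\tau_k\ge0$, and there \eqref{grad} is bounded. Take $\lambda=(1+a)/2$ and fix $\epsilon$ so small that
$$
\varphi=\sum_k k\psi_k+(\lambda-a)\eta
$$
is plurisubharmonic. Since $\psi_k-\min(\tau_k,0)$ is bounded, $e^{\lambda\eta-\varphi}\approx W\rho^{-a}$. Now apply Lemma \ref{twist}.
\end{proof}

Take all $g_k=1$, $a=0$ and $\alpha=f\,d\bar z_j$ with $f\in\ber$. Then $\bar z_jf-u\in\ber$, and we recover the classical bound
\begin{equation}\label{hankel}
\|H_jf\|\le\|u\|\le C\|\rho^{1/2}f\| .
\end{equation}
The same argument with a nontrivial weight is our criterion.

\begin{thm}\label{criterion}
Suppose that a weight $W$ of the form \eqref{weight} has the following properties.
\begin{itemize}
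\item[(a)] Every continuous function $u$ on $\bn$ with $\int|u|^2Wdv<\infty$ vanishes on $M$.
\item[(b)] There is a compact set $\Delta\subset\bn$ such that $\int_{\bn\setminus\Delta}|f|^2Wdv\le C\|f\|^2$ for all $f\in P$.
\end{itemize}
Then for each $0<a<1$,
\begin{equation}\label{key}
\|A_jh\|\le C_a\|\rho^{a/2}h\|\qquad(h\in Q),
\end{equation}
and the modules $P$ and $Q$ are essentially normal.
\end{thm}

\begin{proof}
Choose a smooth function $\theta$ that equals $0$ near $\Delta$ and equals $1$ outside a compact subset of $\bn$. Let $f\in P$ and $\alpha=\db(\theta\bar z_jf)=f\,\db(\theta\bar z_j)$. This form vanishes on $\Delta$, and $|\alpha|_\omega^2\le C\rho|f|^2$. By Lemma \ref{solve} and (b), there is a smooth $u$ with $\db u=\alpha$ and
$$
\int|u|^2W\rho^{-a}dv\le C\|f\|^2 .
$$
By (a), $u$ vanishes on $M$. So the square integrable holomorphic function $\theta\bar z_jf-u$ belongs to $P$. For $h\in Q$ it follows that
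$$
|\langle z_jh,f\rangle|=|\langle h,\bar z_jf\rangle|=|\langle h,\,u+(1-\theta)\bar z_jf\rangle|\le C\|\rho^{a/2}h\|\,\|f\| ,
$$
where we used $W\ge1$ and the compact support of $1-\theta$. This is \eqref{key}. By \eqref{hankel}, \eqref{key} and Lemma \ref{elem}(2), the operators $H_j$ and $A_j$ are compact. Hence so are the commutators in \eqref{blocks}.
\end{proof}

\section{Geometric Arveson-Douglas Conjecture}\label{secgeo}

For the rest of the paper, $\tM$ satisfies conditions (1) and (2) of Theorem \ref{intro} and $M=\tM\cap\bn$. Condition (2) says that $T_\zeta\tM\not\subset T_\zeta\pbn$ for $\zeta\in\tM\cap\pbn$. We exclude the case $M=\bn$, in which $P=0$ and all the assertions are trivial or classical. The set $\tM$ may have singular points inside the ball and components of different dimensions.

\begin{thm}\label{main}
The modules $P$ and $Q$ are essentially normal, and \eqref{key} holds.
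\end{thm}

Shrink the neighborhood of $\clb$ to a ball. For $1\le k\le n$, let $\tM_k$ be the union of the irreducible components of $\tM$ of codimension $k$. This is an analytic set (for the basic facts on analytic sets see \cite{Chi}). By Cartan's Theorem A \cite{GR}, there is a finite tuple $g_k$ of holomorphic functions that generates the ideal sheaf of $\tM_k$ on a neighborhood of $\clb$. If $\tM_k$ is empty we take $g_k=1$. From now on $W$ is the weight \eqref{weight} for these $g_k$.

One geometric lemma is needed. It says that near $\tM\cap\pbn$ the unit ball is fibered by round complex balls centered on $M$. We write $v_{n-k}$ for the volume measure of $\tM_k$.

\begin{lem}\label{slices}
Let $\zeta\in\tM_k\cap\pbn$. There are an open neighborhood $U$ of $\zeta$ and complex linear isometries $e_w:\mathbb{C}^k\to\cn$, depending smoothly on $w\in\tM\cap U$, such that
$$
(w,s)\mapsto z=w+\sqrt{\rho(w)}\,e_ws
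$$
is a diffeomorphism of $(M\cap U)\times\bk$ onto $\bn\cap U$. In these coordinates $|g_l|\approx1$ for $l\ne k$, and
\begin{gather*}
\rho(z)=\rho(w)(1-|s|^2),\qquad |g_k(z)|^2\approx\rho(w)|s|^2,\qquad W(z)\approx|s|^{-2k},\\
dv(z)\approx\rho(w)^k\,dv_{n-k}(w)\,dv(s).
\end{gather*}
\end{lem}

\begin{proof}
The complex hyperplane $\zeta^\perp$ lies in $T_\zeta\pbn$, so transversality gives $T_\zeta\tM+\zeta^\perp=\cn$. Thus $\zeta^\perp$ contains a complex subspace of dimension $k$ complementary to $T_\zeta\tM$. Take an orthonormal basis of it, project this basis to $w^\perp$, and apply the Gram-Schmidt process. This defines isometries $e_w:\mathbb{C}^k\to w^\perp$ for $w\in\tM$ near $\zeta$.

The map $\Phi(w,t)=w+e_wt$ has invertible differential at $(\zeta,0)$. For a small neighborhood $V$ of $\zeta$ in $\tM$ and a small $r>0$, it is therefore a diffeomorphism of $V\times\{|t|<r\}$ onto an open set $U$, with Jacobian bounded above and below. Since $g_k$ generates the ideal sheaf, the kernel of $dg_k(\zeta)$ is exactly $T_\zeta\tM$. Since $\zeta$ is regular, it lies on no other $\tM_l$. After shrinking $V$ and $r$ we thus have $|g_k(\Phi(w,t))|\approx|t|$, and $|g_l|\approx1$ on $U$ for $l\neq k$. In particular $\tM\cap U=V$. Shrink $V$ once more so that $\rho<r^2$ on $V$.

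Because $e_wt\perp w$, we have
$$
\rho(\Phi(w,t))=\rho(w)-|t|^2 .
$$
So $\bn\cap U$ corresponds exactly to the set $|t|^2<\rho(w)$, and we substitute $t=\sqrt{\rho(w)}\,s$. The estimate for $W$ follows from $\max\big(1,(1-|s|^2)/|s|^2\big)\approx|s|^{-2}$.
\end{proof}

We call such a set $\bn\cap U$ a \emph{tube}. For $f\in\ber$ and $w\in M\cap U$, the function
$$
f_w(s)=f\big(w+\sqrt{\rho(w)}\,e_ws\big)
$$
is holomorphic on $\bk$, and $f_w(0)=f(w)$.

Cover $\tM\cap\pbn$ by finitely many of the sets $U$. No $g_k$ vanishes on the part of the sphere that remains uncovered. By compactness, for small $\delta>0$ the ball is the union of
\begin{equation}\label{cover}
\Delta=\{\rho\ge\delta\},\qquad\text{finitely many tubes},\qquad\text{a set $Y$ on which every }|g_k|\approx1 .
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
We check the two hypotheses of Theorem \ref{criterion}.

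(a) Near a regular point of $M$ of codimension $k$ we have $|g_k|\le C\operatorname{dist}(\cdot,M)$, so $W\ge c\operatorname{dist}(\cdot,M)^{-2k}$. This function is integrable on no neighborhood of the point, because the real codimension is $2k$. A continuous $u\in L^2(W)$ must therefore vanish at all regular points of $M$, and these are dense in $M$.

(b) Let $f\in P$. On $Y$ the weight is bounded. In a tube we have $f_w(0)=0$. Since $|s|^{2-2k}$ is integrable on $\bk$, Lemma \ref{elem}(1) gives
$$
\int_{\bk}|f_w(s)|^2|s|^{-2k}dv(s)\le C\int_{\bk}|f_w|^2dv .
$$
Integrate against $\rho(w)^kdv_{n-k}(w)$. By Lemma \ref{slices}, the result is $\int_{\bn\cap U}|f|^2Wdv\le C\|f\|^2$. Summing over the tubes proves (b).
\end{proof}

\begin{rem}
The interior singularities play no role in this proof. Property (b) is required only outside $\Delta$, and property (a) is checked only at regular points.
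\end{rem}

\section{Toeplitz Algebra and Holomorphic Extension}\label{sectoe}

The Toeplitz algebra $\toe$ is the $C^*$-algebra generated by the operators $T_\phi f=\Pi(\phi f)$ on $\ber$, with $\phi\in L^\infty(\bn)$. It contains the compact operators \cite{Cob}. Define a measure on $M$ by
$$
d\mu=\sum_{k=1}^n\rho^k\,dv_{n-k}\big|_{\tM_k\cap\bn},
$$
where $v_0$ is counting measure. Its support is $M$, and it is finite on compact sets by Lelong's theorem \cite{Chi}. If $M$ has pure dimension $d$, then $d\mu=(1-|w|^2)^{n-d}dv_d$ is the measure of \cite{DW}. Let $\mathcal{P}$ be the closure of the polynomials in $L^2(\mu)$.

\begin{thm}\label{toe}
\begin{itemize}
\item[(1)] The projections $P$ and $Q$ belong to $\toe$.
\item[(2)] For $h\in Q$ we have $\int_M|h|^2d\mu\approx\|h\|^2$. Consequently the restriction map $R:\ber\to L^2(\mu)$ has range $\mathcal{P}$ and a bounded linear right inverse $E:\mathcal{P}\to Q$.
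\end{itemize}
\end{thm}

Both parts come from one family of symbols. Let $g=g_1\otimes\cdots\otimes g_n$, so that $|g|=\prod_k|g_k|$ and the zero set of $g$ in $\bn$ is $M$. Put $\tau=\log(|g|^2/\rho)$. For $L\ge1$ define
$$
\phi_L=\mathbf 1_{\{\tau\le-L\}}+L^{-2}e^{-\tau}W\,\mathbf 1_{\{-2L\le\tau\le-L\}} .
$$
Each $\phi_L$ is bounded, since $\rho/|g_k|^2\le Ce^{-\tau}$ for all $k$. Fix a smooth function $\kappa:\mathbb{R}\to[0,1]$ that equals $1$ on $(-\infty,-2]$ and $0$ on $[-1,\infty)$.

\begin{lem}\label{symbols}
For all large $L$ and all $f\in\ber$,
\begin{align}
\|Qf\|^2&\le C\int|f|^2\phi_L\,dv,\label{lower}\\
\int_{\bn\setminus\Delta}|f|^2\phi_L\,dv&\le C_L\int_M|f|^2d\mu+\frac CL\|f\|^2,\label{upper}
\end{align}
where $C$ does not depend on $L$.
\end{lem}

\begin{proof}
The logarithmic cutoff $\theta=\kappa(\tau/L)$ is smooth on $\bn$ and equals $1$ near $M$. The estimate \eqref{grad} holds for $\tau$ as well, so
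$$
\theta^2+|\db\theta|_\omega^2W\le C\phi_L .
$$
By Lemma \ref{solve} with $a=0$, we can solve $\db u=f\db\theta$ with $\int|u|^2Wdv\le C\int|f|^2\phi_Ldv$. By property (a), the function $F=\theta f-u\in\ber$ agrees with $f$ on $M$. Hence $\|Qf\|=\|QF\|\le\|\theta f\|+\|u\|$, which gives \eqref{lower}.

For large $L$ the function $\phi_L$ vanishes on $Y$. In a tube we have $e^\tau\approx|s|^2/(1-|s|^2)$ and $W\approx|s|^{-2k}$. So for large $L$, $\phi_L$ vanishes there unless $|s|^2\le Ce^{-L}\le1/4$, and uniformly in $w$,
$$
\int_{\bk}|s|^2\phi_L\,dv(s)\le Ce^{-L}+\frac C{L^2}\int_{ce^{-2L}\le|s|^2\le1}|s|^{-2k}dv(s)\le\frac CL .
$$
Lemma \ref{elem}(1) now gives
$$
\int_{\bk}|f_w|^2\phi_L\,dv(s)\le2\|\phi_L\|_\infty|f(w)|^2+\frac CL\int_{\bk}|f_w|^2dv .
$$
Integrating against $d\mu(w)$ and summing over the tubes proves \eqref{upper}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{toe}}]
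(1) Put $T=\sqrt L\,T_{\phi_L}\ge0$ and $X=(1+T)^{-1}\in\toe$. By functional calculus, $XTX\le1$ and $(1-X)^2\le T$. By \eqref{lower} we have $Q\le CL^{-1/2}T$, and therefore
$$
\|XQ\|^2=\|XQX\|\le CL^{-1/2}.
$$
By \eqref{upper} we have $PTP\le CL^{-1/2}+\sqrt L\,PT_{\phi_L\mathbf 1_\Delta}P$, and the last operator is compact by Lemma \ref{elem}(2). In the essential norm this gives
$$
\|(1-X)P\|_e^2\le\|PTP\|_e\le CL^{-1/2}.
$$
Thus $X-P=XQ-(1-X)P$ tends to $0$ in essential norm as $L\to\infty$. Since $\toe$ is closed and contains the compact operators, it contains $P$, and hence also $Q$.

(2) In a tube, integrate the inequality $|f(w)|^2\le\int_{\bk}|f_w|^2dv$ against $d\mu(w)$. The part of $M$ outside the tubes lies in $\Delta$, where $\mu$ is finite and $|f|\le C\|f\|$. So $R$ is bounded.

Next combine \eqref{lower} and \eqref{upper} for one sufficiently large $L$ and absorb the term $CL^{-1}\|h\|^2$. This gives
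$$
\|h\|^2\le C\|Rh\|^2_{L^2(\mu)}+C\int_\Delta|h|^2dv\qquad(h\in Q).
$$
Suppose that unit vectors $h_m\in Q$ satisfy $Rh_m\to0$. Any weak limit point of $(h_m)$ lies in $Q\cap\ker R=Q\cap P=\{0\}$. So $h_m\to0$ weakly, hence uniformly on $\Delta$, which contradicts the last inequality. Thus $R$ is bounded below on $Q$ and its range is closed. The polynomials are dense in $\ber$, so this range is $\mathcal{P}$. Take $E=(R|_Q)^{-1}$.
\end{proof}

\section{$p$-Essential Normality for $p>d$}\label{secp}

Let $d=\dim M$ be the largest dimension of a component of $M$. In view of \eqref{key}, it remains to measure the size of $Q$, which we do through its reproducing kernel. Let $K_z(\xi)=(1-\langle\xi,z\rangle)^{-n-1}$, and again let $g=g_1\otimes\cdots\otimes g_n$.

\begin{lem}\label{kernel}
For $q>d$ we have $\int\rho(z)^q\|QK_z\|^2dv(z)<\infty$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{diag}
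\|QK_z\|^2\le C\rho(z)^{-1}\big(\rho(z)+|g(z)|^2\big)^{-n}.
\end{equation}
Since $\|K_z\|^2=\rho(z)^{-n-1}$, we may assume that $|g(z)|^2\ge\rho(z)$. The holomorphic function
$$
b(\xi)=\frac{\langle g(z)-g(\xi),g(z)\rangle}{|g(z)|^2}
$$
equals $1$ on $M$, so $QK_z=Q(b^nK_z)$. Moreover
$$
|b(\xi)|^2\le C\frac{|\xi-z|^2}{|g(z)|^2}\le2C\frac{|1-\langle\xi,z\rangle|}{|g(z)|^2}.
$$
The standard estimate $\int|1-\langle\xi,z\rangle|^{-n-2}dv(\xi)\le C/\rho(z)$ \cite[Proposition 1.4.10]{Rud} now gives $\|b^nK_z\|^2\le C|g(z)|^{-2n}\rho(z)^{-1}$. This proves \eqref{diag}.

We integrate over the pieces in \eqref{cover}. On $\Delta$ and $Y$ the integrand is at most $C\rho^{q-1}$, which is integrable. In a tube we have $\rho(z)+|g(z)|^2\approx\rho(w)$, so the integral over the tube is at most
$$
C\int_{M\cap U}\rho(w)^{q-1-(n-k)}dv_{n-k}(w)\int_{\bk}(1-|s|^2)^{q-1}dv(s).
$$
Both exponents exceed $-1$, because $q>d\ge n-k$. By transversality, $\rho$ is a real coordinate on $\tM$ near $\tM\cap\pbn$. So both integrals are finite.
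\end{proof}

\begin{thm}\label{schatten}
The module $Q$ is $p$-essentially normal for all $p>d$.
\end{thm}

\begin{proof}
If $d=0$, then $\tM$ misses the sphere by transversality, so $M$ is finite and $Q$ is finite dimensional. Let $p>d\ge1$, and choose $a<1$ with $ap>d$. The operator $J:Q\to L^2(\bn)$, $Jh=\rho^{a/2}h$, is compact. Let $(h_m)$ be an orthonormal basis of $Q$ consisting of eigenvectors of $J^*J$. Apply Jensen's inequality to the probability measures $|h_m|^2dv$, and use $\sum_m|h_m(z)|^2=\|QK_z\|^2$. We obtain
$$
\operatorname{tr}(J^*J)^p=\sum_m\Big(\int\rho^a|h_m|^2dv\Big)^p\le\int\rho(z)^{ap}\|QK_z\|^2dv(z)<\infty .
$$
So $J\in\mathcal{S}^{2p}$. By \eqref{hankel} and \eqref{key}, each of $H_j|_Q$ and $A_j$ is $J$ followed by a bounded operator, and so lies in $\mathcal{S}^{2p}$. The second identity in \eqref{blocks} finishes the proof.
\end{proof}

\section{Arveson-Douglas Conjecture}\label{secarv}

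\begin{thm}\label{radical}
Suppose that $\tM$ is the zero set of a radical ideal $I\subset\mathbb{C}[z_1,\dots,z_n]$ and satisfies the hypotheses of Theorem \ref{intro}. Then the closure $[I]$ of $I$ in $\ber$ equals $P$. In particular, Theorems \ref{main}, \ref{toe} and \ref{schatten} apply to $[I]$ and $[I]^\perp$.
\end{thm}

As in \cite{DW} and the appendix of \cite{DTY}, we pass to slightly larger balls. Here the required uniformity is already part of Lemma \ref{solve}.

\begin{proof}
Clearly $[I]\subset P$. Let $f\in P$. For small $\epsilon>0$ put $t=\sqrt{1+\epsilon}$ and $\rho_t(z)=\rho(z/t)=(\rho(z)+\epsilon)/t^2$. Define $\omega_t$ and $W_t$ on $t\bn$ by using $\rho_t$ in place of $\rho$. Apply Lemma \ref{solve} to the functions $g_k(t\,\cdot)$ and rescale. This shows that the lemma holds on $t\bn$ for $\omega_t$ and $W_t$, with a constant independent of $t$.

Let $\theta=\kappa(-\rho/\epsilon)$, where $\kappa$ is smooth, equals $1$ on $(-\infty,-2]$ and equals $0$ on $[-1,\infty)$. Then $\theta f$ extends by zero to a smooth function on $t\bn$. The form $\db\theta$ is supported in the shell $\{\epsilon\le\rho\le2\epsilon\}$. On this shell $\rho_t\approx\rho\approx\epsilon$, so $W_t\approx W$. Also $|\db\rho_t|_{\omega_t}\le\rho_t$ by \eqref{metric}, so $|\db\theta|_{\omega_t}\le C$. We can therefore solve $\db u=f\db\theta$ on $t\bn$ with
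$$
\int_{t\bn}|u|^2W_t\,dv\le C\int_{\{\epsilon\le\rho\le2\epsilon\}}|f|^2Wdv .
$$
By property (b), the right side tends to $0$ with $\epsilon$. Hence the holomorphic functions $F_t=\theta f-u$ on $t\bn$ converge to $f$ in $\ber$. By the proof of property (a), $F_t$ vanishes on $\tM\cap t\bn$.

Let $q_1,\dots,q_m$ generate $I$. Since $I$ is radical, these polynomials generate the sheaf of holomorphic functions vanishing on $\tM$ \cite{Ser}. By Cartan's Theorem B \cite{GR}, we can write $F_t=\sum_iq_ih_i$ with $h_i$ holomorphic on $t\bn$. The Taylor polynomials of the $h_i$ converge uniformly on $\clb$. So $F_t\in[I]$, and therefore $f\in[I]$.
\end{proof}

\section{Summary}

The proof of essential normality rests on two observations. First, the weight $W$ is comparable to one whose loss of curvature is an arbitrarily small multiple of the Bergman metric, so it may be inserted in the $\db$-estimate. This holds for every analytic set defined near $\clb$. Second, under the boundary hypotheses the ball is fibered near $\tM\cap\pbn$ by round balls centered on $M$. On each of them, the Schwarz lemma shows that functions in $P$ absorb the singularity of $W$.

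In the proof of Theorem \ref{main}, smoothness and transversality are used only for the second observation. Theorem \ref{criterion} therefore applies to any other set for which the inequality (b) can be verified. We make no claim here about sets that are singular on the sphere or tangent to it.

\end{document}
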